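\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{Euler products on the spectral axis of discrete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smilansky's Ihara-like identity \cite{Smi} writes the characteristic polynomial of a graph Laplacian as a product over primitive periodic orbits. When all valencies exceed two, this product converges absolutely at no value of the spectral parameter. Here its convergence is determined at every point, for any Hermitian matrix whose graph is connected and is not a path or a cycle, and for any ordering of the orbits by bond lengths. The identity holds in the lower half plane and on the real axis itself, with an extra factor $1/\sqrt2$ at no more than one point. The product diverges in the upper half plane. At an eigenvalue of multiplicity $m$, the product over orbits of length at most $X$ decays as $X^{-m}$, with an explicit constant. A pointwise trace formula follows. Finally, the results on the real axis are extended to infinite unimodular random graphs of unbounded valency.
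\end{abstract}

\section{Introduction and preliminaries}

Since the work of Kottos and Smilansky \cite{KS}, the spectra of graphs have been studied through unitary scattering matrices and their periodic orbits. In 2007 Smilansky \cite{Smi} carried this method from metric to discrete graphs. He obtained a trace formula for the Laplacian, and an Euler product for its characteristic polynomial which resembles the $\zeta$ function of Ihara \cite{Ihara}. The number of orbits grows faster than their amplitudes decay, so such products are usually read as formal series or defined by analytic continuation. The present work shows that the product has a literal meaning on the axis which carries the spectrum, and that this axis is the exact boundary of convergence. The necessary definitions come first.

Let $\mathcal G$ be a connected simple graph with $V$ vertices, $B$ bonds and valencies $v_j$. Until the last section, $\mathcal G$ is finite and \emph{has a vertex of valency at least three}. A directed bond $d$ has origin $o(d)$, terminus $t(d)$ and reverse $\hat d$. Let $H$ be a Hermitian matrix whose nonzero off-diagonal entries correspond exactly to the bonds, and let $\lambda_1,\dots,\lambda_V$ be its eigenvalues. The Laplacian is the case $H_{jj}=v_j$, with $H_{jk}=-1$ on bonds. Put
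\[
h_d=|H_{o(d),t(d)}|,\qquad \Gamma_j=\sum_{o(d)=j}h_d,\qquad D_j=\lambda-H_{jj}-i\Gamma_j ,
\]
and write $\Gamma$, $D$ for the corresponding diagonal matrices. Define
\[
A_{j,d}=\delta_{j,o(d)}\sqrt{h_d},\qquad S_{d,d'}=-\delta_{d',\hat d}\,H_{o(d),t(d)}/h_d .
\]
Then $S=S^*=S^{-1}$, $AA^*=\Gamma$, and $-ASA^*$ is the off-diagonal part of $H$. The \emph{evolution operator} is
\begin{equation}\label{U}
U(\lambda)=(iI-2A^*D^{-1}A)\,S .
\end{equation}
Its entry $U_{d',d}$ vanishes unless $t(d)=o(d')=j$ for some $j$, and then
\[
U_{d',d}=\big(i\delta_{d',\hat d}-2\sqrt{h_dh_{d'}}/D_j\big)S_{\hat d,d}.
\]
The step $d\to d'$ is a \emph{reflection} if $d'=\hat d$ and a \emph{transmission} otherwise. For the Laplacian, (\ref{U}) is the operator of \cite{Smi}. In general it is that of Gnutzmann and Smilansky \cite{GS}, up to conventions of sign and phase.

The first factor in (\ref{U}) has one block for each vertex $j$. The block multiplies the vector $(\sqrt{h_d})_{o(d)=j}$ by $ib_j$, where $b_j=(D_j+2i\Gamma_j)/D_j$, and multiplies the orthogonal complement by $i$. Hence $U$ is unitary for real $\lambda$. For $\Im\lambda<0$ it is a contraction whose columns have norm less than one. For $\Im\lambda>0$, away from the poles $D_j=0$, its inverse is a contraction and $|\det U|>1$.

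A \emph{periodic orbit} $p$ of period $n_p$ is a cyclic word $(d_1,\dots,d_{n_p})$. Its amplitude is $a_p=U_{d_1,d_{n_p}}\cdots U_{d_2,d_1}$. It is \emph{primitive} if it is not a repetition of a shorter word, and \emph{simple} if no letter occurs twice. All sums and products over $p$ run over primitive orbits. The identity in question is
\begin{equation}\label{old}
\prod_p\big(1-a_p(\lambda)\big)=\det(I-U(\lambda))=2^B\,\frac{\det(\lambda-H)}{\prod_j D_j}.
\end{equation}
(The normalization printed in \cite{Smi} is corrected here, as in \cite{KKS}.) The second equality was proved for Laplacians in \cite{Smi}, reproved by Mizuno and Sato \cite{MS}, and extended to Hermitian matrices in \cite{GS}. Komatsu, Konno and Sato \cite{KKS} added coverings and $L$-functions. The first equality comes from rearranging the series for $\log\det(I-zU)$, which is legitimate for small $z$. At $z=1$ the rearrangement needs a proof, because the series may be absolutely convergent for no $\lambda$ at all. I know of no such proof in the literature.

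For metric graphs, the analogous product is described in \cite{KS} as not convergent on the real axis, and in \cite{Review} it is defined there by continuation. Rigorous orbit \emph{sums} are known when closed walks are grouped by their number of steps \cite{BDJ,BE}, or when they are integrated against suitable test functions \cite{BE}. For infinite graphs, the general Ihara formula of Lenz, Pogorzelski and Schmidt \cite{LPS} assumes bounded valency and holds near the origin of the $\zeta$ variable. That of Deitmar \cite{Deitmar} assumes finite total weight.

The model for the results below is arithmetic. Goldfeld \cite{Goldfeld} found an unexpected $\sqrt2$ in the partial Euler products of elliptic curves. Conrad \cite{Conrad} and Kimura, Koyama and Kurokawa \cite{KKK} studied convergence on the critical line, which is a theorem over function fields. Mertens-type theorems for the Ihara function were proved by Hasegawa and Saito \cite{HS}. The separate treatment of first powers, squares and higher powers is borrowed from \cite{Goldfeld,Conrad,KKK}, and for equal bond lengths the proof of Theorem~\ref{T2} is a transposition of the function field argument. Incommensurate lengths, divergence and infinite graphs need further arguments.

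Two elementary facts will be used repeatedly.

\step{(a) If $\Im\lambda\le0$, then $|a_p|<1$ for all $p$.} An orbit which only reflects at leaves and passes through vertices of valency two uses every bond at every vertex it visits. The graph would then be a finite path or cycle. So $p$ has a step $d\to d'$, at some vertex $j$, for which a transmission $d\to d''\ne d'$ is available. Columns of $U$ have norm at most one, whence
\begin{equation}\label{leak}
1-|a_p|^2\ \ge\ |U_{d'',d}|^2=4h_dh_{d''}/|D_j|^2>0 .
\end{equation}

\step{(b) Transmissions, taken without regard to direction, connect all directed bonds.} They connect all incoming and outgoing bonds at a vertex of valency at least three. If they connect $d$ to $\hat d$, they connect all bonds at both ends of $d$, and the claim spreads through $\mathcal G$. Now add the reflections at leaves, and give each of these steps and each transmission at $j$ the weight $1/\max(v_j-1,1)$. The resulting finite matrix is bistochastic and connected, hence irreducible. All these steps have nonzero amplitude when $\Im\lambda\ge0$, so $U$ is then irreducible.

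\medskip
The next section gives the convergence theorem and the trace formula. Section~3 identifies the factor $\sqrt2$ through the classical dynamics, and Section~4 treats infinite graphs.

\section{Euler products and trace formulae}

Give the bonds arbitrary lengths $\ell_b>0$, and let $\ell$ be the diagonal matrix of these lengths on the directed bonds. The length $\ell_p$ of an orbit is the sum of the lengths it traverses. The choice $\ell=I$ orders orbits by period. The object of study is
\[
P_X(\lambda)=\prod_{\ell_p\le X}\big(1-a_p(\lambda)\big).
\]
Let $m=\dim\ker(\lambda-H)$. Let $R>0$ be the determinant of the compression of the positive diagonal matrix $A\ell A^*$ to $\ker(\lambda-H)$, with $R=1$ if $m=0$. Put $\kappa=1$ if $\lambda$ and all the $a_p(\lambda)$ are real, and $\kappa=0$ otherwise. Euler's constant is denoted by $\gamma$. Implied constants may depend on everything except $X$.

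\begin{theorem}\label{T1}
(i) For $\Im\lambda\le0$, as $X\to\infty$,
\begin{equation}\label{main}
P_X(\lambda)=2^{B-\kappa/2}\;\frac{R}{(ie^{\gamma}X)^{m}}\;
\frac{\prod_{\lambda_k\ne\lambda}(\lambda-\lambda_k)}{\prod_jD_j}
\left(1+O\Big(\frac{\log X}{X}\Big)\right).
\end{equation}
There is at most one $\lambda$ with $\kappa=1$. For the Laplacian, $\kappa=1$ if and only if $\mathcal G$ is bipartite and $v$-regular and $\lambda=v$.

(ii) For every real $\lambda$, the counting function $\mathcal N(\lambda)=\#\{k:\lambda_k<\lambda\}+m/2$ satisfies
\begin{equation}\label{trace}
\mathcal N(\lambda)=\frac V2+\frac1\pi\sum_j\arctan\frac{\lambda-H_{jj}}{\Gamma_j}
+\frac1\pi\sum_{\ell_p\le X}\arg\big(1-a_p(\lambda)\big)+O\Big(\frac{\log X}{X}\Big).
\end{equation}

(iii) For $\Im\lambda>0$, away from the poles of $U$, the product diverges: either its factors do not tend to $1$, or $\log|P_X(\lambda)|$ is unbounded.
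\end{theorem}

Thus (\ref{old}) holds as an identity between numbers throughout the closed lower half plane, with at most one exceptional point. The multiplicity of an eigenvalue is the exponent with which the product vanishes there.

The convergence rests on a statement about arbitrary contractions. For a $K\times K$ matrix $W$, orbits and amplitudes are defined as above, with words in the indices $1,\dots,K$. Write $W^{(r)}$ for the matrix with entries $(W_{d',d})^r$. Logarithms are principal.

\begin{theorem}\label{T2}
Let $\|W\|\le1$, let $\ell$ be a positive diagonal matrix, and suppose that $|a_p|<1$ for all $p$. Put $m=\dim\ker(I-W)$ and $\kappa=\dim\ker(I-W^{(2)})$. Then the limit
\[
\Lambda(\ell)=\lim_{s\downarrow0}\big[\tr\log(I-e^{-s\ell}W)-m\log s\big]
\]
exists, and
\[
\sum_{\ell_p\le X}\log(1-a_p)=\Lambda(\ell)-m(\log X+\gamma)-\frac\kappa2\log2+O\Big(\frac{\log X}X\Big).
\]
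\end{theorem}

The proof has five steps. The first four use only $\|W\|\le1$, and establish
\begin{equation}\label{Phi}
\Phi_W(X):=\sum_{r\ge1}\ \sum_{r\ell_p\le X}\frac{a_p^r}{r}=m(\log X+\gamma)-\Lambda(\ell)+O\Big(\frac{\log X}X\Big).
\end{equation}

\step{I. The zero at $s=0$.} Since $W$ is a contraction, $\ker(I-W)$ reduces $W$. For a positive diagonal matrix $u$, let $u_0$ be its compression to this kernel. By first order perturbation theory for a semisimple eigenvalue \cite[Ch.~II, \S5]{Kato}, $m$ eigenvalues of $I-e^{-su}W$ have the form $s\eta+o(s)$, with $\eta$ running over the eigenvalues of $u_0$. The others tend to $1-\beta$, with $\beta\neq1$ running over the remaining eigenvalues of $W$. Therefore
\[
\Lambda(u)=\log\det u_0+\sum_{\beta\ne1}\log(1-\beta).
\]
In particular $\Lambda$ is smooth, and $\Lambda(tu)=\Lambda(u)+m\log t$ for $t>0$. The function $s^{-m}\det(I-e^{-su}W)$ is entire in $(s,u)$ and equals $e^{\Lambda(u)}$ at $s=0$. So there is $c>0$ such that
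\begin{equation}\label{gap}
\det(I-e^{-su}W)\ne0\quad\text{for complex } s \text{ with } 0<|s|\le c \text{ and all $u$ near }\ell .
\end{equation}

\step{II. Integer lengths.} For large $X$ there are positive integers $w_1,\dots,w_K$ and $Y=O(X^{K+1})$ such that
\begin{equation}\label{same}
n\cdot\ell\le X\iff n\cdot w\le Y\qquad\text{for all }n\in\mathbb Z_{\ge0}^K .
\end{equation}
This is the classical argument bounding the weights of a threshold function \cite{MTT}. Consider the finite system in $(x,y)\in\mathbb R^{K+1}$ consisting of $x_d\ge1$, $y\ge0$ and
\[
n\cdot x\le y\ \ \text{ if } n\cdot\ell\le X,\qquad
n\cdot x\ge y+1\ \ \text{ if } X<n\cdot\ell\le X+\max_d\ell_d .
\]
A large multiple of $(\ell,X)$ solves it. The solution set lies in an orthant, so it has a vertex. The coefficients are integers of size $O(X)$. By Cramer's rule, a positive integer multiple $(w,Y)$ of the vertex is integral and of size $O(X^{K+1})$. It still solves the system. Every $n$ with $n\cdot\ell>X$ dominates a vector of the second kind, and (\ref{same}) follows.

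Put $Q=Y/X$ and $u=w/Q$. With $n_d=\lfloor X/\ell_d\rfloor$, (\ref{same}) gives $n_dw_d\le Y<(n_d+1)w_d$. Hence $u=\ell+O(1/X)$. It follows that $w_d=O(Q)$ and, since $w_d\ge1$, that $Q$ is bounded below.

\step{III. Subdivision.} Replace each index $d$ by a chain $(d,1),\dots,(d,w_d)$. Define $\widetilde W$ by giving amplitude $1$ to $(d,k)\to(d,k+1)$ and amplitude $W_{d',d}$ to $(d,w_d)\to(d',1)$. This is a contraction. Its orbits of nonzero amplitude are those of $W$, with the same amplitudes and with periods equal to their $w$-lengths. Expanding for large $s$ and continuing analytically gives
\begin{equation}\label{sub}
\tr\log(I-e^{-s}\widetilde W)=\tr\log(I-e^{-sw}W),\qquad s>0 .
\end{equation}
So $1$ is an eigenvalue of $\widetilde W$ of multiplicity $m$, and the other eigenvalues $\alpha$ satisfy $\sum_{\alpha\ne1}\log(1-\alpha)=\Lambda(w)$.

By (\ref{same}), $\Phi_W(X)=\sum_{k\le Y}\tr\widetilde W^k/k$. Summation by parts gives $|\sum_{k>Y}\alpha^k/k|\le 2/(Y|1-\alpha|)$ for $|\alpha|\le1$, $\alpha\ne1$. Therefore
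\begin{equation}\label{err}
\Phi_W(X)=m(\log Y+\gamma)-\Lambda(w)+O\Big(\frac1Y+\frac1Y\sum_{\alpha\ne1}\frac1{|1-\alpha|}\Big).
\end{equation}
By Steps I and II,
\[
m\log Y-\Lambda(w)=m\log X-\Lambda(u)=m\log X-\Lambda(\ell)+O(1/X).
\]

\step{IV. Small denominators.} By (\ref{sub}), $\det(I-e^{-s/Q}\widetilde W)=\det(I-e^{-su}W)$ for all complex $s$. So (\ref{gap}) gives $|1-\alpha|\ge c'/Q$ for $\alpha\ne1$, with $c'>0$ independent of $X$. Put $z=1+1/Q$. Then $|z-\alpha|\le(1+1/c')|1-\alpha|$. The sum of the moduli of the eigenvalues of a matrix is at most its trace norm, so
\[
\sum_{\alpha\ne1}|1-\alpha|^{-1}\le(1+1/c')\,\|(z-\widetilde W)^{-1}\|_1 .
\]
Let $\widetilde I$ be the subdivision of the identity matrix. It is a direct sum of cyclic shifts, and $\widetilde W-\widetilde I$ has rank at most $K$. The two resolvents at $z$ have norm at most $Q$, so their difference has trace norm at most $2KQ$. Moreover
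\[
\|(z-\widetilde I)^{-1}\|_1=\sum_d\sum_{k=0}^{w_d-1}|z-e^{2\pi ik/w_d}|^{-1}
\le\sum_d\big(Q+w_d(1+\log w_d)\big)=O(Q\log X).
\]
Since $Y=QX$, the error in (\ref{err}) is $O(\log X/X)$. This proves (\ref{Phi}).

\step{V. Repetitions.} Every orbit decomposes into simple ones, and these are finite in number. Hence $|a_p|\le\theta^{n_p}$ for some $\theta<1$. The matrix $M_{d',d}=|W_{d',d}|^2$ has row and column sums at most one. It follows that $\|W^{(2)}\|\le1$ and that $\sum_{n_p=n}|a_p|^2\le\tr M^n\le K$. For $r\ge3$ one has $|a_p|^r\le|a_p|^2\theta^{rn_p/3}$. Thus
\[
\varepsilon(X):=\sum_{r\ge3}\ \sum_{r\ell_p>X}|a_p|^r
\]
decays exponentially in $X$. Expanding each logarithm gives
\[
-\sum_{\ell_p\le X}\log(1-a_p)=\Phi_W(X)+\frac12\sum_{X/2<\ell_p\le X}a_p^2+O(\varepsilon(X)).
\]
Now (\ref{Phi}), applied to the contraction $W^{(2)}$, gives
\[
\sum_{X/2<\ell_p\le X}a_p^2=\Phi_{W^{(2)}}(X)-\Phi_{W^{(2)}}(X/2)+O(\varepsilon(X))=\kappa\log2+O\Big(\frac{\log X}X\Big).
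\]
Theorem~\ref{T2} follows. \qed

\medskip
By (a), Theorem~\ref{T2} applies to $W=U(\lambda)$ when $\Im\lambda\le0$. The constant $\Lambda$ is found by the determinant computation of \cite{KKS}, with lengths inserted. Since $S$ commutes with $\ell$,
\begin{equation}\label{fact}
\begin{gathered}
I-Ue^{-s\ell}=(I+A^*D^{-1}AC_s)(I-iSe^{-s\ell}),\\
C_s=2Se^{-s\ell}(I-iSe^{-s\ell})^{-1}=S/\cosh s\ell+i(I-\tanh s\ell).
\end{gathered}
\end{equation}
The matrix $Z(s)=D+AC_sA^*$ has the entries
\[
Z_{jj}=\lambda-H_{jj}-i\sum_{o(d)=j}h_d\tanh s\ell_d,\qquad Z_{jk}=-H_{jk}/\cosh s\ell_{(j,k)} .
\]
Its imaginary part is negative definite for $s>0$, so its eigenvalues have arguments in $(-\pi,0)$. From (\ref{fact}) and $\det(I+EF)=\det(I+FE)$,
\[
\tr\log(I-e^{-s\ell}U)=\sum_b\log(1+e^{-2s\ell_b})+\tr\log Z(s)-\sum_j\log D_j .
\]
The branches agree because both sides are continuous in $s>0$ and vanish at infinity.

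As $s\downarrow0$, $Z(s)=\lambda-H-isA\ell A^*+O(s^2)$. Thus $\dim\ker(\lambda-H)$ of its eigenvalues have the form $-is\eta+o(s)$, with positive numbers $\eta$ whose product is $R$. The others tend to the nonzero numbers $\lambda-\lambda_k$ from within the lower half plane. So the two definitions of $m$ agree, and
\begin{equation}\label{Lam}
\Lambda=B\log2+\log R-\frac{i\pi m}2+\sum_{\lambda_k\ne\lambda}\log(\lambda-\lambda_k)-\sum_j\log D_j ,
\end{equation}
where a negative $\lambda-\lambda_k$ is given the argument $-\pi$. The two definitions of $\kappa$ are shown to agree in Section~3. Exponentiating Theorem~\ref{T2} then gives (\ref{main}). For real $\lambda$, $\arg D_j=-\pi/2+\arctan((\lambda-H_{jj})/\Gamma_j)$, and the imaginary part of Theorem~\ref{T2} gives (\ref{trace}).

It remains to prove (iii). Let $\Im\lambda>0$, and suppose first that some $|a_p|\ge1$. The orbit $p$ may be taken simple, so it omits some transmission. By (b) and the use of shortest paths, there is a closed walk $q$ of nonzero amplitude, based at a bond of $p$, which uses that transmission exactly once. The orbits $p^kq$ are primitive, and their amplitudes have modulus at least $|a_q|$. The factors therefore do not tend to $1$.

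Suppose next that all $|a_p|<1$. As in Step V, $|a_p|\le\theta^{n_p}$, so $\sum_p|a_p|^{r_0}<\infty$ for some integer $r_0\ge2$. Put
\[
\Xi_r(s)=\det(I-e^{-s\ell}U^{(r)}),\qquad g_r(s)=\sum_pa_p^re^{-s\ell_p},
\]
and let $\sigma<\infty$ be the supremum of the real parts of the zeros of $\Xi_1,\dots,\Xi_{r_0-1}$.

Then $\sigma>0$. Indeed, $\Xi_1$ has no zeros in $\Re s<0$, because $\|U^{-1}\|\le1$. If all its zeros were imaginary, Hadamard's factorization would give $|\Xi_1(-s)/\Xi_1(s)|=e^{bs}$ for real $s\neq0$, with $b$ constant. As $s\to+\infty$ this ratio is asymptotic to $|\det U|e^{s\tr\ell}$, which contradicts $|\det U|>1$.

For large $\Re s$,
\[
-\log\Xi_r(s)=\sum_{k\ge1}g_{rk}(ks)/k ,
\]
and the terms with $rk\ge r_0$ converge absolutely in $\Re s\ge0$. Downward induction on $r<r_0$ shows that $g_r$ extends holomorphically to $\Re s>\sigma$, and that $g_r+\log\Xi_r$ extends to $\Re s>\sigma/2$. Write $\Xi_r^\sharp(s)=\overline{\Xi_r(\bar s)}$ and $F(s)=\sum_p\log|1-a_p|\,e^{-s\ell_p}$. Expanding $\log|1-a_p|$ shows that
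\[
F'(s)-\sum_{r<r_0}\frac1{2r}\,\frac{d}{ds}\log\big(\Xi_r(s)\,\Xi_r^\sharp(s)\big)
\]
extends holomorphically to $\Re s>\sigma/2$. The subtracted sum has a pole there, since all its residues are positive and cannot cancel. If $\log|P_X|$ were bounded, $F$ would be holomorphic in $\Re s>0$. This contradiction proves (iii). \qed

\medskip
For the Laplacian of a graph without leaves, the convergence is never absolute. In the upper half plane this follows from the proof of (iii). For $\Im\lambda\le0$, the matrix $|U|$ of moduli has column sums
\[
|i-2/D_j|+2(v_j-1)/|D_j|\ \ge\ 1+(2v_j-4)/|D_j|\ \ge\ 1 .
\]
By Perron's theorem, $\det(I-t|U|)$ vanishes for some $t\in(0,1]$. If $\sum_p|a_p|$ were finite, this determinant would equal $\prod_p(1-t^{n_p}|a_p|)$, which is nonzero by (a).

The eigenvalue $\lambda=0$ of the Laplacian gives a concrete case of (\ref{main}). Here $m=1$, $\kappa=0$ and $R=2\sum_b\ell_b/V$. If $\mathcal T$ is the number of spanning trees, Kirchhoff's theorem yields
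\[
\lim_{X\to\infty}X\,P_X(0)=\frac{i\,2^{B+1}e^{-\gamma}\,\mathcal T\sum_b\ell_b}{(1+i)^V\prod_jv_j}.
\]

Theorem~\ref{T2} also applies to the metric graphs of \cite{KS}. Take $W$ to be the bond scattering matrix at a real wave number, with Kirchhoff vertex conditions, and $\ell$ the metric lengths. The argument of (a) is unchanged. Off the zeros of $\det(I-W)$, the Euler product ordered by \emph{metric} length thus converges to $2^{-\kappa/2}\det(I-W)$, whatever the rational relations between the lengths.

\section{Classical dynamics and the factor $\sqrt2$}

The classical evolution associated with $U$ in \cite{KS,Smi} is the matrix $M_{d',d}=|U_{d',d}|^2$. The factor $\sqrt2$ appears exactly when $U^{(2)}$ shares its equilibrium eigenvalue $1$. For $\Im\lambda<0$ the column sums of $M$ are less than one, so $\ker(I-U^{(2)})=0$.

For real $\lambda$, $M$ is bistochastic. Write $U^{(2)}_{d',d}=\omega_{d',d}M_{d',d}$ with $|\omega_{d',d}|=1$. For every vector $x$,
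\begin{equation}\label{dir}
\sum_{d',d}M_{d',d}\,|x_{d'}-\omega_{d',d}x_d|^2=2\|x\|^2-2\Re\langle x,U^{(2)}x\rangle .
\end{equation}
A nonzero fixed vector of $U^{(2)}$ therefore satisfies $x_{d'}=\omega_{d',d}x_d$ whenever $U_{d',d}\ne0$. By (b), it vanishes nowhere and is unique up to a scalar. Following it around an orbit gives $a_p^2=|a_p|^2$, so all amplitudes are real. Conversely, if all amplitudes are real, then $\tr(U^{(2)})^n=\tr M^n$ for all $n$, and $1$ is an eigenvalue of $U^{(2)}$. The two definitions of $\kappa$ thus agree.

Suppose that $\kappa=1$, and let $d_1,d_2,d_3$ be distinct bonds leaving a vertex $j$. The relations $x_{d'}=\omega_{d',d}x_d$ force the number
\[
\frac{U_{d_1,\hat d_1}\,U_{d_2,\hat d_3}}{U_{d_2,\hat d_1}\,U_{d_1,\hat d_3}}=1-\frac{iD_j}{2h_{d_1}}
\]
to be real. Hence $\lambda=H_{jj}$, and there is at most one exceptional point.

For the Laplacian this says $\lambda=v_j$. The reflection amplitude at $j$ is then $i(1-2/v_j)\neq0$. The orbit of period two joining $j$ to a neighbour $k$ has real amplitude only if $i-2/D_k$ has zero real part, that is, only if $v_k=\lambda$. By connectedness, $\mathcal G$ is $v$-regular and $\lambda=v$. In that case each $a_p$ is a nonzero real multiple of $i^{n_p}$. All amplitudes are then real exactly when $\mathcal G$ is bipartite. This completes the proof of Theorem~\ref{T1}. \qed

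\medskip
The exceptional point of the Laplacian is the centre of symmetry of its spectrum. This parallels Goldfeld's factor, which occurs at the centre of the critical strip.

\section{Infinite graphs}

The operator $U(\lambda)$ is unitary however large the valencies and the entries of $H$ may be. This allows the real axis results to pass to infinite graphs without boundedness assumptions.

Let $(\mathcal G,H,o)$ be a random rooted graph carrying a Hermitian matrix as above, almost surely infinite, connected and locally finite. Assume that $\bar v=\E v_o<\infty$ and that the law is \emph{unimodular} \cite{AL}. This means that $\E\sum_jf(o,j)=\E\sum_jf(j,o)$ for every nonnegative, measurable, isomorphism-invariant $f$. Examples are Cayley graphs with stationary weights, infinite percolation clusters on them, and supercritical Poisson Galton--Watson trees conditioned to survive.

The following standard facts are needed; see \cite[\S5]{AL}, and \cite{Lyons}, where they are applied to tree entropy. The bounded equivariant random operators on vertices and directed bonds form a von Neumann algebra. It has the finite trace
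\[
\tau(T)=\E\Big[T_{oo}+\sum_{o(d)=o}T_{dd}\Big].
\]
The closed, densely defined operators affiliated with it form a $*$-algebra, and the symmetric ones are self-adjoint. In particular $H$, defined on finitely supported vectors, has a self-adjoint closure. Its \emph{density of states} is the probability measure $\mu(\,\cdot\,)=\tau(1_{(\cdot)}(H))$. Finally, the affiliated operators with $\tau(\log^+|T|)<\infty$ form an algebra, on which the Fuglede--Kadison determinant $\exp\tau(\log|T|)$ is multiplicative \cite[\S2]{HaS}.

Let $n_p(j)$ be the number of visits of $p$ to the vertex $j$. The logarithm of the partial Euler product per vertex is
\[
\mathcal L_N(\lambda)=\E\sum_{n_p\le N}\frac{n_p(o)}{n_p}\log\big(1-a_p(\lambda)\big),
\]
with real and imaginary parts averaged separately. Put $\varrho_j=2+|H_{jj}|+\Gamma_j+\max_{o(d)=j}h_d^{-1}$.

\begin{theorem}\label{T3}
For every real $\lambda$,
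\[
\mu\big((-\infty,\lambda)\big)+\tfrac12\mu(\{\lambda\})=\frac12+\frac1\pi\,\E\arctan\frac{\lambda-H_{oo}}{\Gamma_o}+\frac1\pi\lim_{N\to\infty}\Im\mathcal L_N(\lambda).
\]
If moreover $\E[v_o\log\varrho_o]<\infty$, then for every real $\lambda$,
\begin{align*}
\lim_{N\to\infty}\Re\mathcal L_N(\lambda)&=\frac{\bar v}2\log2+\int\log|\lambda-x|\,d\mu(x)-\E\log|D_o|\ \in[-\infty,\infty),\\
\lim_{N\to\infty}\frac{\Re\mathcal L_N(\lambda)}{\log N}&=-\mu(\{\lambda\}).
\end{align*}
\end{theorem}

For the Laplacian, the extra condition is $\E[v_o\log v_o]<\infty$. The proof has three steps.

\step{I. Repetitions are negligible.} By (\ref{U}), the matrix of moduli $|U|$ has norm at most $3$. So the orbit expansion of $\tau(U^n)$ is absolutely integrable, and
\[
\mathcal L_N=-\sum_{n\le N}\frac{\tau(U^n)}n-\E\sum_{n_p\le N}\frac{n_p(o)}{n_p}\,t_{p,N},\qquad t_{p,N}=\sum_{r>N/n_p}\frac{a_p^r}r .
\]
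Call $p$ \emph{light} if $|a_p|^2\le1/2$, and \emph{heavy} otherwise.

For a light orbit with $n_p\le N$, $|t_{p,N}|\le4|a_p|^2n_p/N$. Light orbits therefore contribute at most $(4/N)\sum_{n\le N}\tau(M^n)$ to the last term. By the mean ergodic theorem, this tends to four times the trace of the projection onto the fixed vectors of $M$. The identity (\ref{dir}), with $\omega=1$ and $M$ in place of $U^{(2)}$, shows that a fixed vector is constant along transmissions. The classes connected by transmissions are infinite. This follows from the first part of (b) if some valency exceeds two, and is evident for a ray or a line. So there is no nonzero square summable fixed vector, and the contribution tends to zero.

Every step of a heavy orbit has probability greater than $1/2$, so each of its bonds determines the next. Hence a directed bond lies on at most one heavy orbit, and does so only once. This gives $\sum_{p\ \rm heavy}n_p(o)\le v_o$. The bound (\ref{leak}) still holds, so $t_{p,N}\to0$ for each $p$. The sums $\sum_{r\le k}\sin(r\phi)/r$ are uniformly bounded, and the maximum principle then bounds $|\Im t_{p,N}|$ by an absolute constant. By dominated convergence, the imaginary part of the heavy contribution tends to zero.

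For the real part, (\ref{leak}) gives
\[
|t_{p,N}|\le-\log(1-|a_p|)\le C_\lambda\sum_jn_p(j)\log\varrho_j .
\]
By unimodularity,
\[
\E\sum_{p\ \rm heavy}\frac{n_p(o)}{n_p}\sum_jn_p(j)\log\varrho_j=\E\sum_{p\ \rm heavy}n_p(o)\log\varrho_o\le\E[v_o\log\varrho_o].
\]
Under the extra condition, dominated convergence applies to the real part as well.

\step{II. The spectral measure of $U$.} Write $\tau(U^n)=\int e^{in\phi}d\nu(\phi)$, with $\nu$ a finite positive measure on $(-\pi,\pi]$. The sums $\sum_{n\le N}\sin(n\phi)/n$ converge boundedly, and to the same limit as their Abel means. Also, uniformly in $\phi$,
\[
\sum_{n\le N}\frac{\cos n\phi}n=\log\min(N,|\phi|^{-1})+O(1),
\]
and the left side tends to $-\log|1-e^{i\phi}|$. Apply dominated convergence, or Fatou's lemma when the limit is infinite. With Step I this gives
\begin{equation}\label{lims}
\begin{gathered}
\lim_N\Im\mathcal L_N=\lim_{s\downarrow0}\Im\tau\log(I-e^{-s}U),\\
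\lim_N\Re\mathcal L_N=\tau(\log|I-U|),\qquad
\lim_N\frac{\Re\mathcal L_N}{\log N}=-\tau\big(1_{\{1\}}(U)\big).
\end{gathered}
\end{equation}
The second line uses the extra condition.

\step{III. Return to $H$.} Put $\hat A=\Gamma^{-1/2}A$, so that $\hat A^*$ is an isometry. Let $J=-\hat AS\hat A^*$, which has norm at most one, and let $\xi$ be the diagonal operator with entries $(\lambda-H_{jj})/\Gamma_j$. Then $T=\xi-J$ is self-adjoint, and
\[
\lambda-H=\Gamma^{1/2}\,T\,\Gamma^{1/2}
\]
in the algebra of affiliated operators. Sylvester's law of inertia holds in this algebra. Indeed $\lambda-H\le\Gamma^{1/2}T_+\Gamma^{1/2}$, and the support of the right side has trace $\tau(1_{(0,\infty)}(T))$. So $\tau(1_{(0,\infty)}(\lambda-H))\le\tau(1_{(0,\infty)}(T))$. The roles of the two operators can be exchanged, and their signs reversed. Hence
\begin{equation}\label{inertia}
\tau\big(1_{(-\infty,0)}(T)\big)=\mu\big((\lambda,\infty)\big),\qquad\tau\big(1_{\{0\}}(T)\big)=\mu(\{\lambda\}).
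\end{equation}

With $\ell=I$, the factorization (\ref{fact}) reads
\[
I-e^{-s}U=\big(I+\hat A^*(\xi-i)^{-1}\hat AC_s\big)(I-ie^{-s}S).
\]
The first factor is block triangular with respect to $\operatorname{ran}\hat A^*\oplus\ker\hat A$. Its diagonal blocks are the identity on $\ker\hat A$ and a copy of
\[
(\xi-i)^{-1}Z_s,\qquad Z_s=\xi-J/\cosh s-i\tanh s .
\]

Take $s=0$, where $Z_0=T$ and $|I-iS|=\sqrt2$. Comparing kernels gives $\tau(1_{\{1\}}(U))=\tau(1_{\{0\}}(T))=\mu(\{\lambda\})$. A triangular factor with unit diagonal has determinant one, so
\[
\tau(\log|I-U|)=\frac{\bar v}2\log2+\tau\big(\log|(\xi-i)^{-1}T|\big).
\]
The bounded operator $(\xi-i)^{-1}T$ equals $\Gamma^{1/2}D^{-1}(\lambda-H)\Gamma^{-1/2}$. Under the extra condition, $\log\Gamma_o$ and $\log|D_o|$ are integrable. Multiplicativity of the determinant and (\ref{lims}) now give both assertions about $\Re\mathcal L_N$.

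For $s>0$ the operator $Z_s$ is normal, with spectrum in the lower half plane, and
\begin{equation}\label{phase}
\Im\tau\log(I-e^{-s}U)=\tau(\arg Z_s)-\E\arg(\xi_o-i).
\end{equation}
To see this, suppose first that $\xi$ is bounded. Both sides vanish as $s\to\infty$. Their derivatives agree, because $\frac d{ds}\tau\log F_s=\tau(F_s^{-1}\dot F_s)$ is additive over products and over triangular blocks, while $\tau\log(I-ie^{-s}S)=\frac{\bar v}2\log(1+e^{-2s})$ is real. In general, truncate the entries of $\xi$ to $[-k,k]$ and let $k\to\infty$. The operators $(\xi-i)^{-1}$ and $U$ converge in norm, and $\xi-J/\cosh s$ converges in the norm resolvent sense. The function $x\mapsto\arg(x-i\tanh s)$ is bounded and continuous, so (\ref{phase}) survives the limit.

Finally, $\xi-J/\cosh s$ differs from $T$ by an operator of norm at most $s^2$. By the min--max principle, their spectral distribution functions differ by a shift of at most $s^2$. The function $\arg(x-i\tanh s)$ has Lipschitz constant $1/\tanh s$. Therefore, by (\ref{inertia}),
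\[
\tau(\arg Z_s)=\tau\big(\arg(T-i\tanh s)\big)+O(s)\ \longrightarrow\ -\pi\mu\big((\lambda,\infty)\big)-\frac\pi2\mu(\{\lambda\})
\]
as $s\downarrow0$. Substituting into (\ref{phase}) and (\ref{lims}) gives the first assertion. \qed

\medskip
No factor $\sqrt2$ occurs on an infinite graph, because the classical dynamics has no normalizable equilibrium. For the Laplacian at $\lambda=0$, the integral in Theorem~\ref{T3} is the tree entropy \cite{Lyons}, which is thereby expressed as an Euler product. Theorem~\ref{T3} is confined to the ordering by period and gives no rate of convergence. Whether it holds for general random bond lengths is left open.

\end{document}
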